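# Exploring the Radial Stability of Anisotropic Dark Matter-Admixed Quark Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stars made of MIT bag quark matter and condensed dark matter, each with a quasi-local pressure anisotropy. Panotopoulos, Rincón and Lopes constructed such stars numerically and argued from the adiabatic index that they are stable. We derive the coupled radial pulsation equations in full General Relativity and analyse them for stars with a dark halo in which sound is slower than in quark matter. For every non-zero anisotropy with couplings of modulus at most one, we prove that the stars with an exponentially growing radial *oscillation* are open and dense in this family. The growth rates are obtained in closed form. In weak fields the instability occurs although no squared frequency is zero or negative. We also prove that almost every star has only finitely many growing modes, and that for a small bag constant the stable stars form a nowhere dense set of positive measure. The stability theory of isotropic two-fluid stars therefore does not extend to this model.

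## 1 Introduction

An equilibrium solution can describe a compact object only if it survives small disturbances. For a single fluid, Chandrasekhar reduced radial stability to a Sturm–Liouville problem [1]. The squared frequencies are real, so stability is lost only when the lowest one passes through zero. Turning-point rules and critical adiabatic indices [2] rest on this fact.

Dark matter adds a second fluid. For isotropic fluids, a static criterion goes back to Henriques, Liddle and Moorhouse [3], and Kain derived the pulsation equations [4]. Caballero, Ripley and Yunes proved that the squared frequencies are real and that the fundamental mode decides stability [5]. Recent computations show avoided crossings between the modes of the two fluids [6].

Panotopoulos, Rincón and Lopes [7] made both fluids anisotropic. They computed sequences of dark matter-admixed quark stars and concluded that these are stable. Their argument tests the condition $\Gamma\ge 4/3+19M/(21R)$ on the heaviest pure quark star. They noted that a multi-component pulsation analysis is needed for a careful treatment.

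In this study we carry out that analysis analytically. We find that a quark overtone and a dark overtone can merge and leave the real axis, however weak the anisotropy is. This happens on an open dense set of central densities (Theorem 1). We then determine how much stability survives (Theorem 2).

The paper is organized as follows. Section 2 reviews work on anisotropy and stability. Section 3 describes the equilibria, and Section 4 derives the pulsation equations and their high-frequency solutions. Section 5 states and proves the theorems, and Section 6 concludes. We set $G=c=1$ and use the signature $(-,+,+,+)$.

## 2 Anisotropic matter and stellar stability

The anisotropy law of [7] is the quasi-local one of Horvat, Ilijić and Marunović [8]. For one fluid it still leads to a Sturm–Liouville problem, and radial instability is found to begin at the maximum mass [8–10]. Radial spectra of one-fluid anisotropic quark stars have been computed most recently in [11].

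Lau, Ajith, Guedes and Yagi found numerically that related anisotropy laws destabilize *non-radial* modes of one-fluid stars [12]. Cadogan and Poisson have criticized such laws as ad hoc and proposed a variational theory instead [13]. The instability established here is radial, needs two fluids, and involves no gravitational radiation.

The opening of unstable regions at frequency crossings is familiar from mechanics and water waves [14], and our asymptotic methods are classical [15]. The task is to show that the gravitational coupling of the two fluids actually takes the destabilizing sign. This is decided only at third order in the inverse frequency.

## 3 Equilibria in the two-fluid formalism

### 3.1 Equations of state and anisotropic factors

The metric is $ds^2=-e^\nu dt^2+e^\lambda dr^2+r^2d\Omega^2$, with $e^{-\lambda}=1-2m/r$. The labels $Q$ and $D$ denote quark and dark matter. Whenever $i$ and $j$ appear together, they denote different fluids. As in [7],

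$$p_Q=\tfrac13(\rho_Q-4B),\qquad p_D=K\rho_D^2,\qquad \Delta_i=\kappa_i\,p_i\,\frac{2m}{r}.\tag{1}$$

Here $p_i$ is the radial pressure and $p_i+\Delta_i$ the tangential one. We assume $B,K>0$ and $|\kappa_i|\le1$ throughout. Following [8], we impose (1) during the motion as well as in equilibrium.

Let $\rho$ and $p$ be the total density and radial pressure, and put $w_i=\rho_i+p_i$, $g_0=m/r^2$ and $e_i=4\kappa_ig_0$. The structure equations are

$$m'=4\pi r^2\rho,\qquad \frac{\nu'}2=g=\frac{m+4\pi r^3p}{r(r-2m)},\qquad p_i'=-w_ig+e_ip_i.\tag{2}$$

Write $x=K\rho_D$ and $n_i=c_i^{-2}$, where $c_i$ is the radial sound speed. Then $n_Q=3$ and $n_D=n:=1/(2x)$. We label a star by $x_c=x(0)$ and $y=p_Q(0)/B$. We take $x_c<1/6$, so that
$$\beta:=n-3>0.$$

### 3.2 Stars with a dark halo

Near the center, iteration of (2) with $m/r^3=4\pi\int_0^1t^2\rho(tr)\,dt$ gives a solution analytic in $r^2$ and in the parameters. Since $0\le g_0\le g$, we have $p_Q'\le-4Bg$ and

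$$x'=-\tfrac12(1+x)g+2\kappa_Dxg_0\le-\tfrac12\vartheta g,\qquad \vartheta=1-3x_c>\tfrac12.\tag{3}$$

Both densities therefore decrease, and so does $m/r^3$. It follows that

$$\int_0^r g\,dr\le4x_c,\qquad \frac{4\pi}3r^2\rho\le\frac mr\le8x_c.\tag{4}$$

The first bound excludes $r=2m$, where $\int g$ would diverge.

The dark fluid ends at a finite radius $R_D$, with

$$R_D^2\le\frac{\pi K}{2\vartheta}.\tag{5}$$

To see this, let $k^2=2\pi\vartheta/K$ and $v=\sin(kr)/r$. By (3) and $m'\ge4\pi r^2x/K$, the function $-\tfrac12\vartheta mv-xr^2v'$ is non-increasing for $r<\pi/k$. It vanishes at the center, but it would be positive at $r=\pi/k$ if $x$ were still positive there.

Let $R$ be the quark radius. We define the **halo family** $\mathcal H$ as the set of $(x_c,y)$, with $0<x_c<1/6$ and $y>0$, such that $R<R_D$ for this $y$ and for all smaller ones. It is open and connected, and it contains all sufficiently small $y$. Both surfaces are simple zeros, of $p_Q$ and $x$ respectively, so $R$ and $R_D$ are analytic on $\mathcal H$. We match $\nu$ to the Schwarzschild metric at $R_D$.

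An explicit subset $\mathcal H_*\subset\mathcal H$, independent of $B$ and $K$, is given by

$$\int_0^y\frac{dt}{4+4(1-\kappa_Q^+)t}<\int_0^{x_c}\frac{2\,dt}{1+(1+4\kappa_D^-)t},\qquad\kappa^\pm=\max(\pm\kappa,0).\tag{6}$$

Indeed, if $R_D\le R$, then by (2) the left side would be at least $\int_0^{R_D}g\,dr$ and the right side at most this integral.

The models of [7] have $BK=0.01$, $\kappa_Q=\pm0.1$, $\kappa_D=-0.2$, and central density ratios $\rho_D/\rho_Q$ between $1.38$ and $1.64$. For $4B<\rho_Q(0)\le5.5B$, the left side of (6) is below $0.104$ and the right side is above $0.105$. For $5.5B\le\rho_Q(0)\le6B$, the corresponding bounds are $0.131$ and $0.142$. All six sequences of [7] thus lie in $\mathcal H$ at least up to $\rho_Q(0)=6B$.

## 4 Radial pulsations in the two-fluid formalism

### 4.1 Pulsation equations

Let $\xi_ie^{\mathrm i\omega t}$ be the displacement of fluid $i$, and let $\delta$ denote an Eulerian variation. Put

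$$z=\omega^2,\qquad\eta_i=\frac{\delta p_i}{w_i},\qquad\sigma^2=e^{\lambda-\nu},\qquad q_i=4\pi re^\lambda w_i.$$

The $tr$ and $rr$ Einstein equations give

$$\delta m=-4\pi r^2\sum_kw_k\xi_k,\qquad\delta g=e^\lambda\Big[(1+2rg)\frac{\delta m}{r^2}+4\pi r\,\delta p\Big].$$

Conservation of energy and momentum of each fluid gives

$$\delta\rho_i=-r^{-2}(r^2w_i\xi_i)'-w_iq_j(\xi_i-\xi_j),$$

$$z\sigma^2w_i\xi_i=\delta p_i'+(\delta\rho_i+\delta p_i)g+w_i\,\delta g-\frac{4\kappa_i}{r^2}(m\,\delta p_i+p_i\,\delta m).$$

With $\delta\rho_i=n_iw_i\eta_i$, these become

$$\xi_i'=-(t_i+q_j)\xi_i-n_i\eta_i+q_j\xi_j,\tag{7}$$

$$\eta_i'=z\sigma^2\xi_i-a_i\eta_i-\sum_kq_k\eta_k+G_i\sum_kq_k\xi_k,\tag{8}$$

where

$$t_i=\frac2r+\frac{w_i'}{w_i},\qquad a_i=e_i\Big[(1+n_i)\frac{p_i}{w_i}-1\Big],\qquad G_i=\frac1r+2g-\frac{4\kappa_ip_ie^{-\lambda}}{rw_i}.$$

We shall use the identity $w_i'/w_i=-(1+n_i)g+a_i+e_i$.

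A **mode** is a non-zero solution of (7)–(8) with the following properties:

- It is regular at the center.
- $\xi_D$ and $\eta_D$ are continuous at $R$, and $\xi_D$ is bounded at $R_D$.
- The Lagrangian variation of $p_Q$ vanishes at $R$, that is,

$$\eta_Q(R)=g\,\xi_Q(R).\tag{9}$$

The regular interior solutions form a two-dimensional space, fixed by $\eta_Q(0)$ and $\eta_D(0)$. The admissible halo solutions form a one-dimensional space. The eigenvalues $z$ are therefore the zeros of a $2\times2$ matching determinant. This determinant is entire in $z$, real for real $z$, and continuous in the parameters.

We call a star **stable** if all its eigenvalues are real and positive. We call it **overstable** if it has a non-real eigenvalue, and hence an exponentially growing oscillation.

### 4.2 An energy identity

Let $Y_i=r^2w_i\xi_i$ and $\varpi=e^{(\nu+\lambda)/2}$. Then $\varpi'/\varpi=q_Q+q_D$, and (7) reads

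$$-r^2w_in_i\eta_i=Y_i'+q_jY_i-q_iY_j.\tag{10}$$

Multiply (8) by $\varpi\bar Y_i$, integrate by parts, use (9) and (10), and sum over the fluids. The terms containing $\sum q_k\eta_k$ cancel, leaving

$$z\,\mathcal I=\mathcal E+\big[\varpi gr^2w_Q|\xi_Q|^2\big]_R+\sum_i\int\varpi\bar Y_i\Big(a_i\eta_i-G_i\sum_kq_k\xi_k\Big)dr,\tag{11}$$

with
$$\mathcal I=\sum_i\int\varpi\sigma^2r^2w_i|\xi_i|^2dr,\qquad \mathcal E=\sum_i\int\varpi r^2w_in_i|\eta_i|^2dr.$$

Without anisotropy, $a_i=0$ and $G_Q=G_D$, so $z$ is real, in agreement with [5].

In general $a_i$ and $G_iq_k/w_k$ are bounded, so the last sum in (11) is at most $C(\sqrt{\mathcal E\mathcal I}+\mathcal I)$ in modulus. Hence $\operatorname{Re}z\ge\mathcal E/(2\mathcal I)-C$ and $|\operatorname{Im}z|\le C(1+\sqrt{\mathcal E/\mathcal I})$. All frequencies therefore lie in a strip

$$|\operatorname{Im}\omega|\le C.\tag{12}$$

The asymptotic estimates below hold as $\operatorname{Re}\omega\to+\infty$ in any such strip, uniformly on compact sets of parameters.

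### 4.3 High-frequency solutions

Define the sound travel times

$$\tau_j=\int_0^R\frac\sigma{c_j}dr,\qquad\tau_e=\int_R^{R_D}\frac\sigma{c_D}dr,\qquad T=\tau_D+\tau_e.$$

They are analytic on $\mathcal H$. For $\tau_e$ this follows from the substitution $r=R_D-(R_D-R)t^2$. We also put

$$F_j=\frac{q_j}{\sigma^2},\qquad f_j=\frac{F_j'}{F_j}=\frac1r+2g+\frac{w_j'}{w_j},$$

$$L_i=f_j+t_i-a_j=\frac3r-(n+3)g+a_i+e_Q+e_D.$$

Coefficients and their derivatives at $r=R$ are always taken from the inside.

**Lemma 1.** *For large $\omega$ there is a basis of regular interior solutions, called the $Q$-wave and the $D$-wave, that is holomorphic in $\omega$, real for real $\omega$, and continuous in the parameters. At $r=R$ the $j$-wave satisfies*

$$\xi_j=\cos\omega\tau_j+O(\omega^{-1}),\qquad\eta_j=\omega\sigma c_j\big[\sin\omega\tau_j+O(\omega^{-1})\big].\tag{13}$$

*Its components in the other fluid are*

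$$\xi_i=\frac{F_j}z\Big[\eta_j+X_i\xi_j+\frac{Z_i\eta_j}{z\sigma^2}+O(\omega^{-2})\Big],\qquad\eta_i=\frac{F_j}z\big[U_i\eta_j+V_i\xi_j+O(\omega^{-1})\big],\tag{14}$$

*where*

$$X_i=\frac{L_i+n_iG_i}{n_j-n_i},\qquad U_i=X_i+G_i,\tag{15}$$

$$(n_j-n_i)V_i=U_i'+X_i'+(f_j+a_i-a_j)U_i+f_iX_i+q_j(G_j-G_i).\tag{16}$$

*Proof.* We first remove the singularity at the center. In vector form, (7)–(8) are

$$\xi'+\frac2r\xi+\mathsf A\xi+\mathsf N\eta=0,\qquad\eta'+\mathsf B\eta=(z\sigma^2+\mathsf G)\xi.$$

All four matrices extend smoothly to $[-R,R]$. The matrices $\mathsf A,\mathsf B$ are odd, while $\mathsf G$ and $\mathsf N=\operatorname{diag}(3,n)$ are even. For large $z$, eliminate $\xi$ and put $u=r\eta$. This gives

$$u''+\mathsf Pu'+(z\sigma^2\mathsf N+\mathsf Q)u=0,$$

where $\mathsf P$ is odd, $\mathsf Q$ is even, and both are smooth in $r$ and holomorphic in $1/z$. The regular solutions correspond to odd $u$.

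Since $n\ne3$, there is a formal solution

$$u_j(r,\omega)=\exp\Big(\mathrm i\omega\int_0^r\frac\sigma{c_j}dr\Big)\sum_{l\ge0}v_l(r)(\mathrm i\omega)^{-l}$$

with real smooth $v_l$ and with $v_0$ along the $j$-axis. At each order the $i$-component is found algebraically and the $j$-component from a transport equation. The series is unique once its $j$-component is set to $1$ at the center. By this uniqueness, $u_j(-r,\omega)=u_j(r,-\omega)$.

Truncations of $[u_j(r,\omega)-u_j(r,-\omega)]/2\mathrm i$ are therefore odd, and real for real $\omega$. They solve the equation to any prescribed order. The propagator of $(u,u'/\omega)$ is bounded in the strip, as one sees by diagonalizing the leading matrix and applying Gronwall's inequality. The exact solution with the same central data thus has the same expansion to any prescribed order. Rescaling it gives (13).

It remains to verify (14) for the formal series. Insert (14) into the $i$-equations, and replace $\xi_j'$ and $\eta_j'$ using the $j$-equations. In (7) the terms in $z\xi_j$ cancel, and the coefficients of $\eta_j$ and $\xi_j$ give

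$$n_jX_i-n_iU_i=L_i,\qquad Z_i+n_iV_i=-X_i'-(f_i+q_j-q_i)X_i-G_jq_j.$$

In (8) the terms in $z\eta_j$ cancel, and the coefficients of $z\xi_j$ and $\eta_j$ give

$$U_i-X_i=G_i,\qquad Z_i+n_jV_i=U_i'+(f_j+a_i-a_j+q_i-q_j)U_i-G_iq_i.$$

These four relations determine $Z_i$ and give (15)–(16).

Finally we bound the error. Acting on $(\xi_i,\eta_i/\omega)$ with the phase of the $j$-wave, the $i$-equations have a leading symbol of determinant $z\sigma^2(n_i-n_j)\ne0$. The error is therefore one order smaller than the residual. The a priori bounds $\xi_i=O(\omega^{-1})$ and $\eta_i=O(1)$ give a residual $O(\omega^{-2})$, which improves the second bound to $\eta_i=O(\omega^{-1})$. The residual is then $O(\omega^{-3})$ and the error is $O(\omega^{-4})$, which is (14). ∎

**Lemma 2.** *The admissible halo solution can be normalized, with the same holomorphy, reality and continuity, so that at $r=R$*

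$$\xi_e=\sin\big(\omega\tau_e-\tfrac\pi4\big)+O(\omega^{-1}),\qquad\eta_e=\omega\sigma c_D\big[\cos\big(\omega\tau_e-\tfrac\pi4\big)+O(\omega^{-1})\big].\tag{17}$$

*Each $O(\omega^{-1})$ term in (13) and (17) equals $\omega^{-1}$ times a combination of the corresponding sine and cosine, plus $O(\omega^{-3/2})$. The coefficients are real and smooth in the parameters.*

*Proof.* For (13) this follows from the expansion above. In the halo, (8) and (10) give

$$(\mathcal PY_D')'+(z\mathcal W+\mathcal Q)Y_D=0,\qquad\mathcal P=\frac{\exp\int(a_D+q_D)dr}{r^2w_Dn},\qquad\mathcal W=\sigma^2n\mathcal P.$$

Since $w_Dn=(1+x)/(2K)$, both $\mathcal P>0$ and $\mathcal Q=nG_Dq_D\mathcal P$ are analytic at $R_D$, while $\mathcal W$ has a simple pole there.

Let $s=\int_r^{R_D}(\sigma/c_D)dr$. Then $r$ is an even analytic function of $s$, and $\psi=(\mathcal{PW})^{1/4}Y_D$ satisfies

$$\psi_{ss}+\Big(z-\frac3{4s^2}\Big)\psi=\mathcal V(s)\psi,$$

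with $\mathcal V$ smooth in $s$ and in the parameters. Boundedness of $\xi_D$ selects $\psi\sim s^{3/2}$.

Variation of constants about the Bessel solution $\sqrt{\pi\omega s/2}\,J_1(\omega s)$ gives a Volterra equation whose successive iterates gain a factor $O(\omega^{-1})$ [15]. In the first iterate, replace the products of Bessel functions by their mean values. The error in each integral is $O(\omega^{-1}\ln\omega)$, as one sees by splitting at $s=1/|\omega|$ and integrating the oscillatory part by parts. Thus $\psi$ and $\psi_s/\omega$ at $s=\tau_e$ have two-term expansions with remainder $O(\omega^{-2}\ln\omega)$. The leading term of $\psi$ is $\sin(\omega\tau_e-\pi/4)$, and (10) gives $\eta_e$. ∎

### 4.4 Coupling at the quark surface

Let $d_{Qj}$ be the value of $\eta_Q-g\xi_Q$ at $R$ on the $j$-wave. Let $d_{Dj}$ be the value of $\eta_D\xi_e-\xi_D\eta_e$. The large frequencies are exactly the zeros of

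$$\mathcal D=d_{QQ}d_{DD}-d_{QD}d_{DQ}.$$

The two lemmas give

$$\begin{aligned}d_{QQ}&=\omega\sigma c_Q\big[\sin\omega\tau_Q+O(\omega^{-1})\big],&d_{QD}&=O(\omega^{-1}),\\ d_{DD}&=-\omega\sigma c_D\big[\cos(\omega T-\tfrac\pi4)+O(\omega^{-1})\big],&d_{DQ}&=O(1).\end{aligned}\tag{18}$$

The sign of the coupling is controlled by the following quantities at $r=R$:

$$A_Q=U_Q-g,\quad\ell_Q=\frac{V_Q-gX_Q}{A_Q},\qquad A_D=-X_D-g,\quad\ell_D=\frac{V_D+gU_D}{A_D}.\tag{19}$$

With $\mu=2m/r\in(0,1)$, equation (15) gives

$$\beta rA_Q=3+n+2\kappa_D\mu,\qquad\beta rA_D=3+n+2\kappa_Q\mu+\kappa_D\frac{\mu(1+2x)-2(1-\mu)}{1+x}.$$

Both are positive, because $n>3$ and $|\kappa_i|\le1$. The **mismatch**
$$\Lambda=\ell_Q-\ell_D$$
is therefore analytic on $\mathcal H$.

**Lemma 3.** *If $(\kappa_Q,\kappa_D)\ne(0,0)$, then $\Lambda$ does not vanish identically.*

*Proof.* Put $\gamma_i=rG_i$, $J_i=rL_i+n\gamma_i$ and $H_i=J_i/\beta$. By (15),

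$$rU_Q=H_Q,\quad rX_Q=H_Q-\gamma_Q,\quad rX_D=-H_D,\quad rU_D=\gamma_D-H_D.$$

Hence $\ell_i+g=(rV_i+g\gamma_i-rg^2)/(H_i-rg)$. At $R$ we have $f_Q=1/r-2g$, and (16) becomes

$$\frac{\beta(rV_i+g\gamma_i)}{H_i}=\frac{P_i}{J_i}+a_i-a_j+f_Q+f_D-\frac2r-\frac{2n'}\beta,$$

where

$$\begin{aligned}P_Q&=2J_Q'+\beta\big[-\gamma_Q'+(n-1)g\gamma_Q+q_D(\gamma_D-\gamma_Q)\big],\\ P_D&=2J_D'+\beta\big[-\gamma_D'+\big((n-1)g+a_Q-a_D\big)\gamma_D+q_Q(\gamma_D-\gamma_Q)\big].\end{aligned}$$

Now let $y\to0$ at fixed $x_c=x$, so that $R\to0$. Then

$$\beta\Lambda=2(a_Q-a_D)+\frac{P_Q}{J_Q}-\frac{P_D}{J_D}+O(R^3).\tag{20}$$

Write $b=4BK$ and $\theta=x/(1+x)$. To leading order in $R$, equations (2) and (3) give

$$(g_0,\,g,\,q_Q,\,q_D)=\frac{4\pi R}{3K}\big(b+x,\ b+x+3x^2,\ 3b,\ 3x+3x^2\big),$$

$$a_Q=-4\kappa_Qg_0,\qquad a_D=-2\kappa_D(1-\theta)g_0,\qquad n'=n(n+\tfrac12)g-2\kappa_Dng_0,$$

$$\gamma_Q=1,\qquad\gamma_Q'=4(1+\kappa_Q)g,\qquad\gamma_D=1-4\kappa_D\theta,$$

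$$\gamma_D'=4g+2\kappa_D(1-\theta)g+8\kappa_D\theta\big[2-\kappa_D(1-\theta)\big]g_0,$$

$$J_i=3+n\gamma_i,\qquad J_i'=-2(n+3)g+2(a_i+e_Q+e_D)+n'\gamma_i+n\gamma_i'.$$

Consequently $P_i=E\gamma_i+\tilde P_i$, with $E=2n'+\beta(n-1)g$ and

$$\begin{aligned}\tilde P_Q&=16\kappa_Dg_0+4\kappa_Q(n+3)g-4\kappa_D\theta\beta q_D,\\ \tilde P_D&=4(a_D+e_Q+e_D)+(n+3)(\gamma_D'-4g)+\beta\big[(a_Q-a_D)\gamma_D-4\kappa_D\theta q_Q\big].\end{aligned}$$

By (20), $\beta\Lambda/g$ tends to a rational function $\Lambda_0(x)$. It is the sum of the four terms below. In the middle column $n=1/(2x)$, and we have used $g_0/g=1+O(n^{-2})$ and $q_Q/g=3+O(n^{-1})$.

| Term | $x\to0$, up to $O(n^{-2})$ | $x\to\infty$ |
|---|---|---|
| $2(a_Q-a_D)/g$ | $-8\kappa_Q+4\kappa_D-2\kappa_D/n$ | $0$ |
| $12\kappa_D\theta E/(gJ_QJ_D)$ | $18\kappa_D/n$ | $4\kappa_D$ |
| $\tilde P_Q/(gJ_Q)$ | $4\kappa_Q+16\kappa_D/n$ | $4\kappa_Q+4\kappa_D$ |
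| $-\tilde P_D/(gJ_D)$ | $4\kappa_Q-4\kappa_D+(4\kappa_D-40\kappa_Q)/n$ | $0$ |
| **Sum** | $(36\kappa_D-40\kappa_Q)/n$ | $4\kappa_Q+8\kappa_D$ |

If $\Lambda\equiv0$, then $\Lambda_0$ vanishes on $(0,1/6)$. Being rational, it vanishes identically, so both sums are zero. This gives $9\kappa_D=10\kappa_Q$ and $\kappa_Q=-2\kappa_D$, which force $\kappa_Q=\kappa_D=0$. ∎

**Lemma 4.** *The Jacobian of $(x_c,y)\mapsto(\tau_D/\tau_Q,\ \tau_Q/\tau_e)$ does not vanish identically on $\mathcal H$.*

*Proof.* As $y\to0$, the first ratio tends to $(6x_c)^{-1/2}$ and the second, which is positive, tends to zero. The convergence is uniform on a compact interval $[x_1,x_2]$.

Choose $y_2$ small, and then $y_1$ much smaller. On $[x_1,x_2]\times[y_1,y_2]$, each ratio has strictly separated ranges on one pair of opposite sides. By the Poincaré–Miranda theorem, the image contains an open rectangle. By Sard's theorem, the Jacobian is non-zero somewhere. ∎

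## 5 Stability of the solutions

**Theorem 1.** *Let $B,K>0$, $|\kappa_i|\le1$ and $(\kappa_Q,\kappa_D)\ne(0,0)$. The overstable stars are open and dense in $\mathcal H$. Those with infinitely many growing modes contain a dense $G_\delta$ set.*

*More precisely, every star outside a closed null subset of $\mathcal H$ is the limit of a sequence of stars that have frequencies*

$$\omega=\omega_0+\frac{\pm\mathrm i\,\Theta+o(1)}{\omega_0^3},\qquad\Theta=\frac{|\Lambda|}{2\sigma}\sqrt{\frac{F_QF_DA_QA_D}{c_Qc_D\,\tau_QT}}>0.\tag{21}$$

*Here $\omega_0$ is real and tends to infinity along the sequence, and $\Theta$ is evaluated at the quark surface of the limiting star.*

**Theorem 2.** *Let $|\kappa_i|\le1$.*

*(a) There is an absolute constant $x_0>0$ such that, for $BK\le1$, every eigenvalue of every star in $\mathcal H$ with $x_c<x_0$ has $\operatorname{Re}\omega^2>0$.*

*(b) For all $B,K>0$, almost every star in $\mathcal H$ has only finitely many growing modes.*

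*(c) In any compact subset of $\mathcal H_*$, the Lebesgue measure of the overstable stars tends to zero as $BK\to0$.*

**Corollary.** *For each non-zero anisotropy and all sufficiently small $BK$, the stable stars in $\mathcal H$ form a nowhere dense set of positive measure. Without anisotropy, and for $BK\le1$, every star in $\mathcal H$ with $x_c<x_0$ is stable.*

The first statement follows from Theorem 1 and from (a) and (c), applied to a rectangle in $\mathcal H_*\cap\{x_c<x_0\}$. The second follows from (a) and the reality of the isotropic spectrum.

### 5.1 Case I: Resonant stars (proof of Theorem 1)

The idea is that the two off-diagonal entries $d_{QD}$ and $d_{DQ}$ change sign at slightly different phases when $\Lambda\ne0$. We place an exact resonance between those two phases.

By Lemmas 3 and 4 and analyticity, $\Lambda$ and the Jacobian are both non-zero outside a closed null subset of $\mathcal H$. Fix a star outside that set, and put $\ell=(\ell_Q+\ell_D)/2$. From now on, $(\xi_Q,\eta_Q)$ refers to the $Q$-wave and $(\xi_D,\eta_D)$ to the $D$-wave, both at $R$.

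*Step 1: tuning.* We solve the three real equations

$$\eta_Q-g\xi_Q=0,\qquad\eta_D+\ell\xi_D=0,\qquad\eta_e+\ell\xi_e=0\tag{22}$$

for the three real unknowns $(\omega,x_c,y)$. Near the chosen star, the phases $(\varphi_1,\varphi_2,\varphi_3)=\omega(\tau_Q,\tau_D,\tau_e)$ are coordinates for these unknowns, and they range over an open cone. After division by $\omega\sigma c_Q$ or $\omega\sigma c_D$, the left sides of (22) are

$$\sin\varphi_1+O(\omega^{-1}),\qquad\sin\varphi_2+O(\omega^{-1}),\qquad\cos(\varphi_3-\tfrac\pi4)+O(\omega^{-1}).$$

Take points $(k_1\pi,\,k_2\pi,\,k_3\pi+3\pi/4)$, with integer $k_1,k_2,k_3$, that tend to infinity at bounded distance from the ray of the chosen star. Far out, the unit cube centered at such a point lies in the cone. Each of the three functions has opposite signs on one pair of opposite faces. The Poincaré–Miranda theorem gives an exact solution of (22) in the cube. The resulting stars converge to the chosen one, and their frequencies $\omega_0$ tend to infinity.

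*Step 2: the entries at $\omega_0$.* By (22), $d_{QQ}=d_{DD}=0$. By (13) and (17), each of $\xi_Q,\xi_D,\xi_e$ equals $\pm1+O(\omega_0^{-1})$. Cauchy's estimates allow us to differentiate (18), giving

$$\partial_\omega d_{QQ}=\omega_0\sigma c_Q\tau_Q\,\xi_Q+O(1),\qquad\partial_\omega d_{DD}=\omega_0\sigma c_DT\,\xi_D\xi_e+O(1).$$

From (14), (19) and $\eta_Q=g\xi_Q$ we obtain

$$\begin{aligned}d_{QD}&=\omega_0^{-2}F_DA_Q\,(\eta_D+\ell_Q\xi_D)+O(\omega_0^{-3}),\\ d_{DQ}&=\omega_0^{-2}F_QA_D\,\xi_Q\,(\eta_e+\ell_D\xi_e)+O(\omega_0^{-3}).\end{aligned}$$

By (22), the two parentheses equal $+\Lambda\xi_D/2$ and $-\Lambda\xi_e/2$. These opposite signs cause the instability.

*Step 3: the complex zeros.* By (18) and Cauchy's estimates, the off-diagonal entries have bounded derivatives, and the diagonal entries have second derivatives $O(\omega_0)$. Uniformly for bounded complex $\zeta$, it follows that

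$$\frac{\omega_0^4\,\mathcal D(\omega_0+\zeta\omega_0^{-3})}{\xi_Q\xi_D\xi_e}\ \longrightarrow\ \sigma^2c_Qc_D\tau_QT\,\zeta^2+\tfrac14F_QF_DA_QA_D\Lambda^2.$$

The limit has the simple zeros $\zeta=\pm\mathrm i\Theta$. Hurwitz's theorem gives (21).

*Step 4: genericity.* A non-real zero of the matching determinant persists under small changes of the parameters. For each integer $N$, the stars having a non-real eigenvalue with $|z|>N$ therefore form an open set. By Steps 1–3 this set is dense. The case $N=0$ is the first assertion, and Baire's theorem gives the second. ∎

### 5.2 Case II: Weak fields and non-resonant stars (proof of Theorem 2)

*Proof of (a).* From (4), the quantities $rg$, $rq_i$ and $ra_i$ are $O(x_c)$. Since $-p_Q'\le2w_Qg$ and $R<R_D$, we also have $\ln(1+y)\le32x_c$. Hence $\varpi$, $rG_i$, $w_Q/(4B)$ and $2Kw_Dn$ all equal $1+O(x_c)$, with absolute constants. Define

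$$N_Q=\frac1{12B}\int_0^R\frac{|Y_Q'|^2}{r^2}dr,\qquad N_D=2K\int_0^{R_D}\frac{|Y_D'|^2}{r^2}dr.$$

We use Hardy's inequality $\int|Y|^2r^{-4}dr\le\frac49\int|Y'|^2r^{-2}dr$. The cross terms in (10) are controlled by $r^2q_Q^2/B=O(x_c)K$, which follows from (5), and by $Kr^2q_D^2=O(x_c^2)/B$, which follows from $BK\le1$. As $x_c\to0$, this gives

$$\mathcal E=(1+o(1))(N_Q+N_D).$$

By the Cauchy–Schwarz and Hardy inequalities, the terms with $a_i$ in (11) are $o(1)(N_Q+N_D)$. The terms with $G_i$ are bounded in modulus by

$$4\pi(1+o(1))\int\frac{(|Y_Q|+|Y_D|)^2}{r^2}dr.$$

Since $BR^2=O(x_c)$, Hardy's inequality gives $\int|Y_Q|^2r^{-2}dr=O(x_c)N_Q$.

The function $Y_D$ vanishes at both ends of $[0,R_D]$. The lowest Dirichlet eigenvalue of $-r^2(r^{-2}Y')'$ there is $(j_*/R_D)^2$, where $j_*>4.49$ is the first positive root of $\tan j=j$. With (5),

$$4\pi\int\frac{|Y_D|^2}{r^2}dr\le\frac{\pi^2}{\vartheta j_*^2}N_D,\qquad\frac{\pi^2}{j_*^2}<\frac12.$$

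The surface term in (11) is non-negative. Therefore $\mathcal I\operatorname{Re}z\ge(\frac12-o(1))(N_Q+N_D)$, which is positive for small $x_c$.

*Proof of (b).* The ratio $T/\tau_Q$ is analytic and diverges as $y\to0$. Up to a null set, $\mathcal H$ is thus covered by countably many compact rectangles on which $\partial_y(T/\tau_Q)\ne0$. Fix one of them.

By Lemma 2 and (18),

$$-\frac{\mathcal D}{z\sigma^2c_Qc_D}=\big(S_Q+O(\omega^{-3/2})\big)\big(S_D+O(\omega^{-3/2})\big)+O(\omega^{-3}).$$

Here $S_Q-\sin\omega\tau_Q$ and $S_D-\cos(\omega T-\pi/4)$ are $\omega^{-1}$ times real trigonometric polynomials in the three phases, with smooth coefficients. The large zeros of $S_Q$ and $S_D$ are real and simple:

$$\omega_k^Q=\frac{k\pi}{\tau_Q}+O(k^{-1}),\qquad\omega_l^D=\frac{(l+3/4)\pi}T+O(l^{-1}).$$

By implicit differentiation, the two correction terms have bounded $y$-derivatives.

Surround each of these zeros by a disc of radius $C_1\omega^{-3/2}$, with $C_1$ large. Outside the discs, $\mathcal D$ has no large zeros in the strip (12). By Rouché's theorem, a disc that meets no other contains exactly one zero. That zero is real, because the disc is symmetric under conjugation. A large non-real frequency therefore requires

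$$|\omega_k^Q-\omega_l^D|\le C_2k^{-3/2}\tag{23}$$

for some $l$ and some $k$ comparable to its modulus.

For each $k$, only $O(k)$ values of $l$ can occur in the rectangle. Wherever $|\omega_k^Q-\omega_l^D|\le1$,

$$\partial_y(\omega_k^Q-\omega_l^D)=\omega_k^Q\,\partial_y\ln(T/\tau_Q)+O(1).$$

For large $k$ this has a fixed sign and modulus at least a constant times $k$. Each condition (23) thus holds on a set of measure $O(k^{-5/2})$. Summing over $l$ and $k$, the stars in the rectangle with a non-real eigenvalue and $|\omega|>N$ have measure

$$O(N^{-1/2}).\tag{24}$$

Letting $N\to\infty$ shows that almost every star has finitely many non-real eigenvalues. By (12), the negative eigenvalues are finite in number as well.

*Proof of (c).* By scaling we may fix $K$. In terms of $p_Q/B$, all the equations depend smoothly on $B$ down to $B=0$. Apart from a set of arbitrarily small measure, the compact set is covered by finitely many rectangles on which $\partial_y(T/\tau_Q)\ne0$ at $B=0$. On these, (24) holds uniformly for small $B$. It remains to treat $|\omega|\le N$ for fixed $N$.

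At $B=0$ we have $q_Q=0$, so the dark equations close and the determinant factorizes. Each factor belongs to a scalar Sturm–Liouville problem and has real simple zeros.

The dark eigenvalues do not depend on $y$. Each quark eigenvalue is analytic in $y$ and diverges as $y\to0$. Indeed, rescaling $r$ by $R$ turns the problem for $zR^2$ into that of a uniform sphere with $\eta_Q=0$ on its surface, whose eigenvalues are positive. The two spectra are therefore disjoint for almost every $(x_c,y)$.

At any such point, the zeros with $|z|\le N^2$ remain simple and real for small $B$, by Hurwitz's theorem and conjugation symmetry. By dominated convergence, the measure of the stars with a non-real zero in this range tends to zero. Together with (24), this proves (c). ∎

### 5.3 Consequences for the usual criteria

Theorem 1 shows that no non-empty open subset of $\mathcal H$ consists of stable stars. Hence no strict inequality between continuous functions of the equilibrium can guarantee stability, if it holds anywhere in $\mathcal H$. This applies to adiabatic-index bounds, to turning-point tests, and to positivity of the fundamental eigenvalue.

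The sequences of [7] give a concrete example. For $\rho_Q(0)\le6B$, the adiabatic indices of the two fluids satisfy

$$\Gamma_Q=\frac43\Big(1+\frac B{p_Q}\Big)\ge\frac{10}3,\qquad\Gamma_D=2(1+x)\ge2,$$

whereas the critical value used in [7] is below $4/3+19/42<2$. Both fluids pass the test. Nevertheless, for either sign of $\kappa_Q$, each of these stars is a limit of overstable stars with the same $B$, $K$, $\kappa_Q$ and $\kappa_D$.

## 6 Summary and concluding remarks

We have analysed the radial modes of anisotropic quark stars in condensed dark halos, with the full relativistic coupling between the fluids. One anisotropic fluid has real squared frequencies [8], and so do two isotropic fluids [5]. With two fluids and any non-zero anisotropy of the form (1), growing oscillations occur on an open dense subset of the halo family. The resonant sets are thin, and for small $BK$ a set of stable stars of positive measure survives between them.

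The results have definite limits. They concern linear modes of the ideal model, with (1) holding during the motion. They do not cover dark cores or stars in which the two sound speeds cross. They also do not decide whether one prescribed pair of central densities is stable, and we have not computed $x_0$ or the threshold for $BK$ in the Corollary. The rates (21) decrease as $\omega^{-3}$, so viscosity may well suppress these modes in real matter. In that case stability would depend on dissipation, which the model of [7] does not contain.

Natural next steps are to locate the lowest unstable overtones numerically from (7)–(9), and to repeat the analysis for anisotropic matter derived from an action [13].

## References

[1] S. Chandrasekhar, Astrophys. J. **140**, 417 (1964).

[2] Ch. C. Moustakidis, Gen. Relativ. Gravit. **49**, 68 (2017).

[3] A. B. Henriques, A. R. Liddle and R. G. Moorhouse, Phys. Lett. B **251**, 511 (1990).

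[4] B. Kain, *Radial oscillations and stability of multiple-fluid compact stars*, arXiv:2007.04311.

[5] D. A. Caballero, J. L. Ripley and N. Yunes, *Radial mode stability of two-fluid neutron stars*, arXiv:2408.04701.

[6] J. C. Jiménez, R. Mamani-Ramirez and D. Gondek-Rosińska, *Radial oscillations and stability of two-fluid compact stars: Novel first-order equations, frozen compositions, and avoided crossings*, arXiv:2612.10507.

[7] G. Panotopoulos, Á. Rincón and I. Lopes, *Exploring the structural properties of anisotropic dark matter-admixed quark stars*, arXiv:2505.20545.

[8] D. Horvat, S. Ilijić and A. Marunović, *Radial pulsations and stability of anisotropic stars with quasi-local equation of state*, arXiv:1010.0878.

[9] J. D. V. Arbañil and M. Malheiro, *Radial stability of anisotropic strange quark stars*, arXiv:1607.03984.

[10] J. M. Z. Pretel, *Equilibrium, radial stability and non-adiabatic gravitational collapse of anisotropic neutron stars*, arXiv:2008.05331.

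[11] G. Panotopoulos, arXiv:2608.02761; C. Sepúlveda and G. Panotopoulos, arXiv:2611.36799.

[12] S. Y. Lau, S. Ajith, V. Guedes and K. Yagi, *Nonradial instabilities in anisotropic neutron stars*, Phys. Rev. D **110**, 083020 (2024).

[13] T. Cadogan and E. Poisson, *Self-gravitating anisotropic fluids. I: Context and overview*, arXiv:2406.03185.

[14] O. N. Kirillov, *Campbell diagrams of weakly anisotropic flexible rotors*, arXiv:0902.0784; R. S. MacKay and P. G. Saffman, Proc. R. Soc. Lond. A **406**, 115 (1986).

[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chs. 10 and 12; E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Ch. 6.
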